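# Finite-Precision CSIT under Block Fading and the Kakeya Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the real multiple-antenna broadcast channel whose coefficients stay fixed for $T$ symbols and are known to the transmitter only with finite precision. For $T=1$, its sum degrees of freedom (DoF) are known to collapse to one, but the existing proof needs a fresh channel uncertainty in every symbol. We prove the collapse for $T=2$, for any number of users and antennas, even when one user's channel is known perfectly. For general $T$, we show that the collapse is equivalent to a discretized form of the Kakeya conjecture in $\mathbb R^{T+1}$. The case $T=2$ then follows from the theorem of Wang and Zahl. For two users, we further lower the DoF bounds $3/2$ and $4/3$ to $1.404$ and $1.253$. These bounds hold for every $T$ and for the quasi-static channel.

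## I. Introduction

Zero-forcing and interference alignment rely on precise *channel-state information at the transmitter (CSIT)*. A basic question is whether any of their DoF gain survives when the precision does not improve with the signal-to-noise ratio.

Lapidoth *et al.* [1] bounded the sum DoF of the two-antenna, two-user broadcast channel by $4/3$ and conjectured that the true value is one. Davoodi and Jafar [2] proved this with their aligned image sets argument, even when one user's channel is known perfectly. They assume that the unknown coefficients have a bounded joint density *across time*. This excludes block fading, where a coefficient is repeated $T\ge2$ times. The restriction is not merely technical: in partially connected networks, the coherence time changes the DoF [3].

Weingarten *et al.* [4] studied the opposite extreme, where the channel is fixed for the whole codeword. For two antennas, they obtained the bound $3/2$ when one user's channel is known, and $4/3$ when neither is. They conjectured a collapse as the number of possible states grows. Gou *et al.* [5] and Maddah-Ali [6] showed that the two bounds are attained for finitely many generic states. For a continuum of states, and for block fading with $T\geq 2$, we know of no better bounds.

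Our approach has a parallel in the work of Villacrés *et al.* [7] on bursty interference. They treat the quasi-static and ergodic channels within one block model. They prove their quasi-static converses by comparing *information densities* [8] for a fixed state. We compare information densities inside each coherence block. The comparison then becomes a counting problem, and with a continuum of states the objects counted are thin tubes.

How much such tubes can overlap is the Kakeya problem, solved in the plane by Córdoba [9] and in $\mathbb R^3$ by Wang and Zahl [10]. Katz and Tao [11] obtained bounds in all dimensions from sum-difference inequalities. Over finite fields, Dvir and Shpilka [12] and Dvir and Wigderson [13] related Kakeya sets to the entropy of random linear combinations. That is the closest precedent we know for the connection made here.

### A. Contributions

We determine how the collapse depends on the coherence time. The results are the following.

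- **Collapse for $T=2$.** The sum DoF equal one for any number of users and antennas.
- **An equivalence for every $T$.** The collapse holds if, and only if, a discretized Kakeya estimate holds in $\mathbb R^{T+1}$. Any counterexample to the estimate yields a code with more than one DoF.
- **Bounds that are uniform in $T$.** For two users, we improve on the bounds of [4] in the ergodic and quasi-static setups.

We do not settle the collapse for $T\ge3$ or for the quasi-static channel, and we prove no new case of the Kakeya conjecture. The geometric inputs are the theorems of [10] and [11].

Section II gives the model and the cited estimates. Sections III and IV treat $T=2$ and general $T$, and Section V concludes. The main proofs are in the appendices.

### B. Notation

Logarithms are natural, and $(x)^+=\max\{x,0\}$. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\lfloor\cdot\rfloor$ acts coordinatewise. We write $|\Omega|$ for the size of a finite set and $|S|$ for the length of $S\subset\mathbb R$.

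## II. System Model

A transmitter with $M\ge2$ antennas serves $K\ge2$ single-antenna users. In block $i=1,\dots,n$, it sends $X_i\in\mathbb R^{M\times T}$, and user $k$ receives

$$Y_{k,i}=h_{k,i}^\top X_i+Z_{k,i}\in\mathbb R^T .$$

The noise samples are i.i.d. standard Gaussian, and $\|h_{k,i}\|\le1$. Let $\mathbf H_i$ collect the vectors $h_{k,i}$, and let $\Theta_i$ be the CSIT. The pairs $(\Theta_i,\mathbf H_i)$ are i.i.d. and independent of the messages and the noise. Their law does not depend on the power $P$.

Finite precision means that

> for $k=2,\dots,K$, the vector $h_k$ has a conditional density on $\mathbb R^M$ given $(\Theta,h_{k-1})$.

The vector $h_1$ may be known perfectly.

**Definition 1 (Code).** The messages $W_1,\dots,W_K$ are independent and uniform, with rates $R_1,\dots,R_K$ per symbol. The encoder maps the messages and $\Theta^n$ to $X^n$, subject to $\sum_i\mathsf E\|X_i\|^2\le nTP$. Decoder $k$ observes $Y_k^n$ and $G=(\Theta^n,\mathbf H^n)$. The error probability is averaged over the messages, states and noise.

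We shall also use one specific instance, called the *reference channel*. It has $M=K=2$, constant $\Theta$, and

$$h_1=(1,0),\qquad h_2=g\,(t,1),$$

where $t$ and $g$ are independent and uniform on $[-1,1]$ and $[1/2,2/3]$.

### A. Quasi-Static Channel

Here $n=1$, and rates are achievable if the error probability vanishes as $T\to\infty$. Converse bounds for this setup also apply to the compound channel, where the error probability must vanish uniformly over the states.

### B. Ergodic Channel

Here $T$ is fixed and $n\to\infty$. In both setups, $C(P)$ denotes the sum capacity, and the sum DoF are

$$d_\Sigma=\limsup_{P\to\infty}\frac{C(P)}{\frac12\log P}.$$

### C. Known Estimates for Tubes and Sums

A *$\delta$-family* consists of a nonempty set $\Omega\subset\delta\mathbb Z^T\cap[-1,1]^T$ and, for each $v\in\Omega$, a point $a_v\in[-1,1]^T$ and a measurable set $S_v\subset[-1,1]$. Its union is

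$$\mathcal E=\bigcup_{v\in\Omega}\{(t,y):t\in S_v,\ \|y-a_v-tv\|_\infty\le\delta\}\subset\mathbb R^{T+1}.$$

**Definition 2 (Kakeya property).** We say that $\mathrm{Kak}(T)$ holds if, for all $\epsilon,\lambda>0$ and all sufficiently small $\delta$, every $\delta$-family with $\min_v|S_v|\ge\lambda$ satisfies

$$\operatorname{vol}(\mathcal E)\ge\delta^{T+\epsilon}|\Omega| .$$

**Remark 1.** $\mathrm{Kak}(T)$ implies that every compact subset of $\mathbb R^{T+1}$ containing a unit segment in each direction has Minkowski dimension $T+1$. To see this, choose a segment of direction $(1,v)$ for each grid point $v$. A fixed fraction of the midpoints lie in one small cube. After a translation and a fixed dilation, these segments form a $\delta$-family with $S_v=[-1,1]$. The $\delta$-neighborhood of the set therefore has volume at least a constant times $\delta^\epsilon$.

A $\delta$-tube is the $\delta$-neighborhood of a unit segment.

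**Theorem 1 (Wang and Zahl [10, Th. 1.2]).** *For every $\epsilon>0$ there is a $\kappa$ such that the following holds for all sufficiently small $\delta$. Take $m$ $\delta$-tubes in the unit ball of $\mathbb R^3$ with $\delta$-separated directions. In each, take a measurable subset occupying at least a fraction $\lambda$ of its volume. Then the union of these subsets has volume at least $\delta^\epsilon\lambda^\kappa m$ times the volume of one tube.*

Theorem 1 gives $\mathrm{Kak}(2)$. The part of $\mathcal E$ belonging to $v$ has volume at least $4\lambda\delta^2$, and it is covered by boundedly many $\delta$-tubes of direction $(1,v)$. It thus fills a fraction at least $c\lambda$ of one of them, for an absolute $c>0$. The chosen tubes split into boundedly many classes, each with $\delta$-separated directions and contained in a ball of radius one. Apply Theorem 1, with $\epsilon/2$, to the largest class.

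**Definition 3 (Admissible exponent).** A number $\alpha\ge1$ is *admissible* if there is a finite set $\mathcal Q\subset(\mathbb Q\setminus\{-1\})\cup\{\infty\}$ such that

$$H(\xi-\zeta)\le\alpha\max_{r\in\mathcal Q}H(\xi+r\zeta)\tag{1}$$

for all finitely supported real random variables $\xi,\zeta$. Here $\xi+\infty\zeta$ means $\zeta$.

**Theorem 2 (Katz and Tao [11]; see [14] for the entropy form).** *Every $\alpha>1.67513\ldots$ is admissible.*

The arithmetic Kakeya conjecture asserts that every $\alpha>1$ is admissible.

## III. Coherence Time Two

**Theorem 3 (Sum DoF for $T=2$).** *Every ergodic channel of Section II with $T=2$ has $d_\Sigma=1$.*

*Proof:* Appendix B shows that $\mathrm{Kak}(T)$ implies $d_\Sigma\le1$, and $\mathrm{Kak}(2)$ holds by Theorem 1. Serving only user 2 from one antenna achieves one DoF, since that coefficient is almost surely nonzero. ∎

**Remark 2.** Cooperation among transmitters cannot reduce capacity. Hence, under the same fading model, the $K$-user interference channel and X networks also have at most one DoF for $T=2$. Theorem 3 is not claimed for complex coefficients.

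## IV. Arbitrary Coherence Time

### A. Ergodic Channel

The appeal to Theorem 1 cannot be avoided, as the next result shows.

**Theorem 4 (Collapse and the Kakeya property).** *For each $T\ge1$, the following statements are equivalent:*

1. *$\mathrm{Kak}(T)$ holds.*
2. *Every ergodic channel of Section II with coherence time $T$ has $d_\Sigma=1$.*
3. *The ergodic reference channel with coherence time $T$ has $d_\Sigma=1$.*

*Proof:* Statement 1 implies statement 2 by Appendix B and single-user transmission. Statement 3 is a special case of statement 2. Appendix C shows that statement 3 fails if statement 1 fails. ∎

Without assuming $\mathrm{Kak}(T)$, we have the following bound.

**Theorem 5 (Converse bounds for every $T$).** *Let $K=2$, and let $\alpha$ be admissible. For every coherence time,*

$$d_\Sigma\le 2-\frac1\alpha .\tag{2}$$

*If, in addition, $h_1$ has a conditional density given $(\Theta,h_2)$, then*

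$$d_\Sigma\le\frac{2\alpha}{1+\alpha}.\tag{3}$$

*By Theorem 2, the right-hand sides can be made smaller than $1.404$ and $1.253$, respectively.*

*Proof:* See Appendix D. ∎

**Remark 3.** The exponent $\alpha=2$ is admissible by subadditivity of entropy. It gives the values $3/2$ and $4/3$ of [4].

### B. Quasi-Static Channel

**Theorem 6 (Quasi-static channel).** *The bounds of Theorem 5 also hold in the quasi-static setup. Conversely, if $\mathrm{Kak}(T)$ fails for some $T$, then the quasi-static reference channel has $d_\Sigma>1$.*

*Proof:* The constants in Appendix D do not depend on $n$ or $T$, and the scheme of Appendix C works for every realization of the state. ∎

The quasi-static collapse for two users thus follows from the arithmetic Kakeya conjecture. By Remark 1, it implies the Minkowski form of the Kakeya conjecture in every dimension.

### C. Quasi-Static vs. Ergodic Setup

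Table I collects the two-user results. Exact values are in bold.

*Table I. Sum DoF for two users.*

| Setup | $h_1$ may be known | Both channels uncertain |
|---|---|---|
| $T=1$ [2] | **1** | **1** |
| $T=2$ | **1** | **1** |
| $T\ge3$ | $<1.404$ | $<1.253$ |
| Quasi-static | $<1.404$ | $<1.253$ |

The bounds for bursty interference in [7] do not depend on $T$. For the reference channel, independence of the sum DoF from $T$ is equivalent to $\mathrm{Kak}(T)$ holding for all $T$.

## V. Summary and Conclusions

A signal intended for one user reaches another along a line parametrized by the unknown coefficient. The transmitter gains DoF precisely when it can make lines of different directions overlap by a polynomial factor. This is impossible for $T=2$. Each further dimension in which the Kakeya property is established settles one more coherence time.

When both channels are uncertain, we have shown only that $\mathrm{Kak}(T)$ is sufficient for the collapse. That case may admit a simpler proof.

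## Appendix A: Reduction to One Coherence Block

**Lemma 1.** *There is an absolute constant $c$ such that, for every random $\xi\in\mathbb R^T$ with finite second moment and every $\sigma\in[1,2]$,*

$$|I(\xi;\xi+\sigma Z)-H(\lfloor\xi\rfloor)|\le cT,$$

*where $Z$ is standard Gaussian and independent of $\xi$.*

*Proof:* Given $\lfloor\xi\rfloor$, each coordinate of $\xi$ has variance at most one. Hence $I(\xi;\xi+\sigma Z)\le H(\lfloor\xi\rfloor)+\frac T2\log2$. Conversely,

$$H(\lfloor\xi\rfloor)\le I(\xi;\xi+\sigma Z)+H(\lfloor\xi\rfloor-\lfloor\xi+\sigma Z\rfloor).$$

The last vector has integer coordinates with bounded second moments, so its entropy is $O(T)$. ∎

For a law $\mu$ on $\mathbb R^{M\times T}$ and $X\sim\mu$, put

$$J_\mu(h)=I(X;h^\top X+Z),\qquad s_\mu=\mathsf E\|X\|^2 .$$

The Gaussian capacity bound and concavity of the logarithm give

$$J_\mu(h)\le\frac T2\log\Big(1+\frac{\|h\|^2s_\mu}{T}\Big)\le\frac T2\log(1+P)+\frac{\|h\|^2s_\mu}{2P}.\tag{A1}$$

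For $k\ge2$ and $\alpha\ge1$, let $U=(W_k,\dots,W_K)$ and

$$D_k(\alpha)=I(X^n;Y_{k-1}^n|U,G)-\alpha I(X^n;Y_k^n|U,G).$$

Let $N=nT$. By Fano's inequality, $NR_k$ is at most

$$I(X^n;Y_k^n|W_{k+1},\dots,W_K,G)-I(X^n;Y_k^n|W_k,\dots,W_K,G)+o(N).$$

Summing these bounds gives

$$N\sum_kR_k\le\frac N2\log(1+P)+\sum_{k=2}^KD_k(1)+o(N).\tag{A2}$$

For $K=2$, weighting them gives

$$N(R_1+\alpha R_2)\le\frac{\alpha N}2\log(1+P)+D_2(\alpha)+o(N).\tag{A3}$$

**Lemma 2.** *There are random laws $\mu_1,\dots,\mu_n$ such that $\sum_i\mathsf E s_{\mu_i}\le NP$, each $\mu_i$ is independent of $\mathbf H_i$ given $\Theta_i$, and*

$$D_k(\alpha)\le\sum_{i=1}^n\mathsf E\big[J_{\mu_i}(h_{k-1,i})-\alpha J_{\mu_i}(h_{k,i})\big].$$

*Proof:* We use the telescoping argument of Csiszár and Körner [15]. Write $Y=Y_{k-1}$ and $Y'=Y_k$, and set

$$U_i=\big(U,\Theta^n,(\mathbf H_j)_{j\ne i},(Y_j)_{j<i},(Y'_j)_{j>i}\big).$$

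Take successive differences of $I(X^n;(Y_j)_{j\le i},(Y'_j)_{j>i}|U,G)$. This yields

$$D_k(1)=\sum_i\big[I(X_i;Y_i|U_i,\mathbf H_i)-I(X_i;Y'_i|U_i,\mathbf H_i)\big].$$

By the chain rule, and since conditioning reduces entropy,

$$I(X^n;Y'^n|U,G)\ge\sum_iI(X_i;Y'_i|U_i,\mathbf H_i).$$

Subtract $\alpha-1$ times this inequality from the identity. Given $\Theta_i$, the pair $(X_i,U_i)$ is independent of $\mathbf H_i$. The lemma follows with $\mu_i$ the conditional law of $X_i$ given $U_i$. ∎

We now fix a block and drop its index. Let $u=h_{k-1}/\|h_{k-1}\|$, or a fixed unit vector if $h_{k-1}=0$. Write

$$h_k=w+tu,\qquad w\perp u,\qquad \Gamma=(\Theta,h_{k-1},w).$$

By finite precision and Lemma 2, given $(\Gamma,\mu)$ the scalar $t$ has a density $f_\Gamma$ on $[-1,1]$ that depends only on $\Gamma$. Also, $\|w\|\le1$ and $J_\mu(h_{k-1})\le J_\mu(u)$.

## Appendix B: Converse under the Kakeya Property

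Throughout this appendix, $T$ is fixed and $\mathrm{Kak}(T)$ holds. Let $L=\log(1/\delta)$, and let $[x]=\lfloor x/\delta\rfloor$ index the cell containing $x$.

**Lemma 3.** *For every $\epsilon>0$ and all sufficiently small $\delta$, every random pair $(A,V)\in[-1,1]^T\times[-1,1]^T$ satisfies*

$$\int_{-1}^1\big(H([V])-H([A+tV])\big)^+dt\le\epsilon L .$$

*Proof:* Rounding $V$ toward zero onto $\delta\mathbb Z^T$ changes each entropy by at most $T\log3$. We may thus assume that $V$ lies on this grid.

As in [2], we may also assume that $A=a_V$ is a function of $V$. Indeed, write $A$ as a function of $V$ and of a variable independent of $V$. Conditioning on that variable preserves $H(V)$ and can only reduce $H([A+tV])$, and $(\cdot)^+$ is convex.

Let $p$ be the distribution of $V$, and define the information densities

$$\imath(v)=-\log p(v),\qquad \jmath_t(v)=-\log\Pr\{[a_V+tV]=[a_v+tv]\}.$$

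Then $0\le\jmath_t\le\imath$, and the integrand equals $\mathsf E[\imath(V)-\jmath_t(V)]$.

Call $v$ *rare* if $\imath(v)>(T+1)L$. There are at most $(3/\delta)^T$ grid points. For small $\delta$, the rare points therefore have total probability at most $3^T\delta$, and they contribute at most $3^T\delta(T+1)L$ to $\mathsf E\,\imath(V)$.

Fix $\gamma\in(0,1)$, and let

$$S_v=\{t\in[-1,1]:\imath(v)-\jmath_t(v)>3\gamma L\}.$$

We claim that, for small $\delta$ and uniformly over all distributions,

$$\Pr\{|S_V|\ge\gamma\}<\gamma.\tag{B1}$$

Suppose not. Discard the rare points, and sort the rest according to $\lfloor\imath(v)/(\gamma L)\rfloor$. There are at most $(T+2)/\gamma$ classes. Hence, for some integer $m$, the set

$$\Omega=\{v:|S_v|\ge\gamma,\ m\gamma L\le\imath(v)<(m+1)\gamma L\}$$

has probability at least $c_0=\gamma^2/(2T+4)$. Each of its points has probability at most $\delta^{m\gamma}$, so

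$$|\Omega|\ge c_0\,\delta^{-m\gamma}.$$

If $v\in\Omega$ and $t\in S_v$, then $\jmath_t(v)<(m-2)\gamma L$. The cell containing $a_v+tv$ thus has probability greater than $\delta^{(m-2)\gamma}$. For each $t$, the number of such cells is at most

$$\delta^{-(m-2)\gamma}\le\delta^{2\gamma}|\Omega|/c_0 .$$

Consider the $\delta$-family $(\Omega,a_v,S_v)$. The slice of its union at $t$ lies within these cells and their neighbors. Consequently,

$$\operatorname{vol}(\mathcal E)\le\frac{2\cdot3^T}{c_0}\,\delta^{T+2\gamma}|\Omega| .$$

For small $\delta$, this contradicts $\mathrm{Kak}(T)$ with $\epsilon=\lambda=\gamma$. This proves (B1).

It follows that $\mathsf E|S_V|\le3\gamma$. Separating the cases $t\notin S_V$, $t\in S_V$ with $V$ not rare, and $V$ rare, we obtain

$$\int_{-1}^1\mathsf E[\imath(V)-\jmath_t(V)]\,dt\le6\gamma L+3\gamma(T+1)L+2\cdot3^T\delta(T+1)L .$$

Choosing $\gamma$ and then $\delta$ small proves the lemma. ∎

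We next pass to inputs with an average-power constraint. Split $\mu$ into its conditional laws $\mu'$ on $\{\|X\|\le P\}$ and $\mu''$ on the complement. The complement has probability $\pi\le s_\mu/P^2$. Revealing which event occurred changes each mutual information by at most $\log2$, so

$$J_\mu(u)-J_\mu(w+tu)\le\log2+\big(J_{\mu'}(u)-J_{\mu'}(w+tu)\big)^++\pi J_{\mu''}(u).$$

By (A1) and $\log(1+x)\le\sqrt x$, the last term is at most

$$\tfrac12\sqrt{\pi Ts_\mu}\le\frac{\sqrt T\,s_\mu}{2P}.$$

To the middle term, apply Lemmas 1 and 3 with $\delta=1/P$, $V=u^\top X/P$ and $A=w^\top X/P$. For every $\epsilon>0$ and all large $P$, uniformly in $\mu$, $u$ and $w$, we get

$$\int_{-1}^1\big(J_\mu(u)-J_\mu(w+tu)\big)^+dt\le\epsilon\log P+\frac{\sqrt T\,s_\mu}{P}.\tag{B2}$$

Fix $F>0$, and let $\pi_F=\Pr\{f_\Gamma(t)>F\}$. Use (B2) where $f_\Gamma(t)\le F$, and (A1) elsewhere. Then

$$\mathsf E[J_\mu(h_{k-1})-J_\mu(h_k)]\le F\epsilon\log P+\pi_F\frac T2\log(1+P)+\Big(F\sqrt T+\frac12\Big)\frac{\mathsf Es_\mu}{P}.$$

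By Lemma 2, the last terms sum over the blocks to at most $N(F\sqrt T+\frac12)$. Substitute into (A2). Letting $n\to\infty$ and then $P\to\infty$ gives

$$d_\Sigma\le1+(K-1)\Big(\frac{2F\epsilon}{T}+\max_k\pi_F\Big).$$

Finally, let $\epsilon\to0$ and then $F\to\infty$, so that $\pi_F\to0$. We obtain $d_\Sigma\le1$. ∎

## Appendix C: Achievability When the Kakeya Property Fails

Suppose that $\mathrm{Kak}(T)$ fails. Then there are $\epsilon,\lambda>0$ and, for arbitrarily small $\delta$, a $\delta$-family with

$$\min_v|S_v|\ge\lambda,\qquad \operatorname{vol}(\mathcal E)<\delta^{T+\epsilon}|\Omega| .$$

Let $V$ be uniform on $\Omega$, and put $\varphi(t)=H([a_V+tV])$. Clearly $\varphi(t)\le\log|\Omega|$ for all real $t$.

For $|t|\le1$, let $\pi(t)=\Pr\{t\in S_V\}$. Let $\nu(t)$ count the cells that contain a point $a_v+tv$ with $t\in S_v$. Each such cell lies in the slice of $\mathcal E$ at $t$. Hence

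$$\int\pi(t)\,dt\ge\lambda,\qquad\int\nu(t)\,dt\le\delta^\epsilon|\Omega| .$$

Condition on whether $t\in S_V$, and use $\pi\log x\le x$. This gives

$$\varphi(t)-\log|\Omega|\le\log2+\pi(t)\log\frac{\nu(t)}{|\Omega|}\le\log2-\pi(t)\epsilon L+\frac{\nu(t)}{\delta^\epsilon|\Omega|},$$

where the logarithmic term is zero if $\pi(t)=0$. The integral of the left-hand side over $[-1,1]$ is therefore at most $3-\lambda\epsilon L$.

Let $\rho$ be uniform on $[-2,2]$. For every $|t|\le1$, the range of $t+\rho$ contains $[-1,1]$, so

$$\mathsf E\,\varphi(t+\rho)\le\log|\Omega|-\frac{\lambda\epsilon L-3}{4}.\tag{C1}$$

On the reference channel, let user 1's symbol be $V$. Let user 2's symbol $B$ be uniform on $[-1,1]^T$. Take $V$, $B$ and $\rho$ independent, with $\rho$ known to all terminals. Over $T$ channel uses, the two antennas send

$$\frac V\delta\qquad\text{and}\qquad\frac{a_V+\rho V+B}{\delta}.$$

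This meets the power constraint $P=17\delta^{-2}$.

By Lemma 1, user 1 obtains

$$I(V;Y_1)\ge\log|\Omega|-O(1).$$

User 2 observes $Y_2/g=(a_V+(t+\rho)V+B)/\delta+Z_2/g$. For every fixed $(t,g)$,

$$
\begin{aligned}
I(B;Y_2|\rho)&\ge I(B;Y_2|V,\rho)-I(V;Y_2|B,\rho)\\
&\ge TL-\mathsf E\,\varphi(t+\rho)-O(1).
\end{aligned}
$$

The first term was bounded using the differential entropy of $B/\delta$, and the second using Lemma 1. The $O(1)$ terms do not depend on $\delta$, $t$ or $g$.

Draw the two codebooks and the sequence of shifts i.i.d. over groups of $T$ symbols. Each receiver decodes its own message and treats the other as noise. By (C1), every sum rate below

$$L\Big(1+\frac{\lambda\epsilon}{4T}\Big)-O(1)$$

is achievable in the ergodic setup.

In the quasi-static setup, the ensemble error probability at the same rates vanishes for each $(t,g)$. Its average then vanishes by dominated convergence. Since $L=\frac12\log P-O(1)$, both setups have

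$$d_\Sigma\ge1+\frac{\lambda\epsilon}{4T}>1.\qquad∎$$

## Appendix D: Proof of Theorem 5

We first note that (1) extends to integer vectors of any dimension with finite joint entropy. For finite support, a generic linear functional preserves all the entropies involved. The general case follows by conditioning on an increasing sequence of finite sets.

For $r\in\mathcal Q$, let $\tau_r=1/(1+r)$, with $\tau_\infty=0$. Fix $\eta>0$ with $\eta\max_r|\tau_r|\le1$.

**Lemma 4.** *There is a constant $C_\eta$, depending only on $\eta$, $\mathcal Q$ and $\alpha$, with the following property. For all $T$, all $u,w$, every $\mu$ with $s_\mu<\infty$, and every density $f$ on $[-1,1]$,*

$$J_\mu(u)\le\alpha\max_{r\in\mathcal Q}\int J_\mu\big(w+(t+\eta\tau_r)u\big)f(t)\,dt+C_\eta T .$$

*Proof:* Let $V=u^\top X$ and $A=w^\top X$. For fixed $t$, put

$$\xi=\lfloor A+(t+\eta)V\rfloor,\qquad\zeta=\lfloor A+tV\rfloor .$$

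Each coordinate of $\xi-\zeta$ is within one of the corresponding coordinate of $\eta V$. By Lemma 1,

$$H(\xi-\zeta)\ge J_\mu(u)-O_\eta(T).$$

For rational $r$, the vector $\xi+r\zeta$ lies in a fixed multiple of $\mathbb Z^T$. Coordinatewise, it is within a bounded distance of $(1+r)(A+(t+\eta\tau_r)V)$. Hence

$$H(\xi+r\zeta)\le J_\mu\big(w+(t+\eta\tau_r)u\big)+O(T).$$

For $r=\infty$, the same bound follows directly from Lemma 1.

Now fix $t_1,\dots,t_m$, and form these pairs from $m$ independent copies of $X$. Apply (1) to the concatenated vectors, whose entropies add, and divide by $m$. Choose the $t_j$ as a typical i.i.d. sequence from $f$, and let $m\to\infty$. The functions being averaged are bounded by (A1), so the law of large numbers proves the lemma. ∎

Define

$$\omega_\Gamma(\eta)=\max_r\|f_\Gamma(\cdot-\eta\tau_r)-f_\Gamma\|_1\le2 .$$

Translation is continuous in $L^1$. By dominated convergence, $\bar\omega(\eta)=\mathsf E\,\omega_\Gamma(\eta)$ tends to zero as $\eta\to0$.

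Apply Lemma 4 with $f=f_\Gamma$. Removing the shift $\eta\tau_r$ costs at most $\omega_\Gamma(\eta)\sup_{|t|\le2}J_\mu(w+tu)$. Since $\|w+tu\|^2\le5$ in this range, (A1) gives

$$\mathsf E[J_\mu(h_1)-\alpha J_\mu(h_2)]\le\alpha\bar\omega(\eta)\frac T2\log(1+P)+\frac{5\alpha\,\mathsf Es_\mu}{P}+C_\eta T .$$

Lemma 2 and (A3) then show that, in either setup, all achievable rates satisfy

$$R_1+\alpha R_2\le\frac\alpha2\big(1+\bar\omega(\eta)\big)\log(1+P)+5\alpha+C_\eta .\tag{D1}$$

Add $\alpha-1$ times the single-user bound $R_1\le\frac12\log(1+P)$. Letting $P\to\infty$ and then $\eta\to0$ gives (2).

If $h_1$ also has a conditional density given $(\Theta,h_2)$, then (D1) holds with the users exchanged. Adding the two versions and taking the same limits gives (3). ∎
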